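# Extending actions of pointed Hopf algebras to the Drinfel'd double: the classification over abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finite-dimensional pointed Hopf algebra with abelian group of grouplikes $G$, acting inner-faithfully on $\Bbbk\widehat G$. Cline asked for all extensions of such an action to the Drinfel'd double $D(H)$, and found them for several Hopf algebras of rank at most two with $G$ cyclic. We find them for every $H$, with no restriction on the rank, the group, the braiding or the lifting. Extensions exist only in Cartan or super type A. For $|G|$ odd we give a closed formula for their number and classify the Hopf algebras that admit one.

## 1. Introduction and results

The field $\Bbbk$ is algebraically closed of characteristic $0$. Throughout, $H$ is a finite-dimensional pointed Hopf algebra whose group of grouplikes $G$ is abelian. Put $\Lambda=\widehat G$, and let $A=\Bbbk\Lambda$ be the group algebra, with basis $u_\lambda$.

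A *regular action* is an inner-faithful $H$-module algebra structure on $A$ with $g\cdot u_\lambda=\lambda(g)u_\lambda$. This is Cline's $A(H)$. An *extension* is a $D(H)$-module algebra structure on $A$ restricting to the given regular action.

### Previous results

Montgomery and Schneider [MS] proved that a regular action of the Taft algebra $T_n(q)$, $n>2$, has exactly one extension. Cline asked for the extensions, and their number, in general [C, Question 1.3(c)]. His main theorem [C, Theorem 1.5] gives:

- a line of extensions for Sweedler's algebra;
- $t$ extensions, or $t$ lines of them, for the rank-one algebras $H_n(\zeta,m,t)$;
- none for the generalized Taft algebra $T(4,2,1)$;
- two for $u_q(\mathfrak{sl}_2)$.

He left open higher rank, non-cyclic groups and other Cartan types. He also asked whether, for semisimple $\mathfrak g$, the number for $u_q(\mathfrak g)$ is twice the number for its Borel subalgebra.

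Etingof and Walton [EW] describe actions of $H$ itself on fields. The papers [KW, BM] study the double of the Taft algebra acting on other algebras. I know of no earlier answer to Cline's question beyond rank one and $u_q(\mathfrak{sl}_2)$.

### Notation

An element $h\in H$ has *weight* $\mu\in\Lambda$ if $ghg^{-1}=\mu(g)h$ for all $g\in G$. We write $h^{(\mu)}$ for the component of $h$ of weight $\mu$. We put $[a,b]_p=ab-pba$ and $[a,b]=[a,b]_1$.

By [An], $H$ is generated by $G$ and elements $x_i$, $i\in I$, of weight $\chi_i$, with
$$\Delta x_i=x_i\otimes1+g_i\otimes x_i.$$
They can be chosen so that, for $g\neq1$, the element $1-g$ and the $x_i$ with $g_i=g$ form a basis of the $(g,1)$-skew-primitive elements. Put $q_{ij}=\chi_j(g_i)$; then $q_{ii}\ne1$. Distinct $i,j$ are *adjacent* in the Dynkin diagram if $q_{ij}q_{ji}\neq1$. Let $Z=\bigcap_i\ker\chi_i$ be the group of central grouplikes.

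Fix a regular action. As recalled in §2.1, the pairs $(g_i,\chi_i)$ are then distinct, and after rescaling the $x_i$,
$$x_i\cdot u_\lambda=(1-\lambda(g_i))\,u_{\lambda\chi_i}.\tag{1.1}$$
We put $y_i=x_i+g_i$.

### The classifying data

The following notions depend only on $G$ and the pairs $(g_i,\chi_i)$.

A **chain** is a connected component $C$ of the Dynkin diagram, with a numbering $1,\dots,n$ of its vertices, for which there are scalars $Q=Q_0\ne1$ and $Q_1,\dots,Q_n\in\{Q,-1\}$ with
$$q_{aa}=\frac{Q_{a-1}Q_a}{Q},\qquad q_{a+1,a}=Q_a^{-1},\qquad q_{a,a+1}=\frac Q{Q_a},\qquad q_{ab}=1\quad(|a-b|\ge2).\tag{1.2}$$
If $n=1$ we take $Q=Q_1$. The diagram of a chain is of Cartan type $A_n$ if all $Q_a=Q$, and of super type A otherwise. The vertex $1$ is its *head*.

Put $\sigma_a=\chi_1\cdots\chi_a$, $h_a=g_1\cdots g_a$ and $N=\operatorname{ord}Q$. Let $\Gamma_C$ be the abelian group with generators $s_1,\dots,s_n$ and the following relations, where $s_0=1$:
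$$\begin{cases}s_a^N=1&\text{if }Q_a=Q,\\ s_a^2=s_{a-1}^2&\text{if }Q_a\ne Q,\ Q_{a-1}=Q,\\ s_a^2=s_{a-1}s_{a-2}&\text{if }Q_a\ne Q,\ Q_{a-1}\ne Q.\end{cases}\tag{1.3}$$

A **block** is a nonempty set $E=\{k:g_k=g_E\}$, where $g_E^2=1$, such that $q_{ik}=q_{ki}=1$ for all $k\in E$ and $i\notin E$. Note that $q_{kl}=-1$ for $k,l\in E$.

A **polarization** $P$ is a family of pairwise disjoint chains and blocks, with union $I_P\subseteq I$, such that:

1. $q_{ab}=1$ whenever $a,b$ lie in different chains of $P$;
2. every $k\notin I_P$ is *attached* to a vertex $a$ of a chain of $P$. This means that $\sigma_a(g_k)=Q_a$, and $\sigma_b(g_k)=1$ for all other vertices $b$ of the chains of $P$.

Given $P$, form the finite abelian group
$$T_P=Z\times\prod_{C\in P}\Gamma_C\times\prod_{E\in P}\langle \tau_E\mid \tau_E^2=1\rangle .$$
Define $w_i\in T_P$ by $w_a=s_as_{a-1}^{-1}$ for $a$ in a chain, $w_k=\tau_E$ for $k\in E$, and $w_k=w_a^{-1}$ for $k$ attached to $a$.

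For each $i\in I$ that is not the head of a chain of $P$, let $\psi_i$ be the character of $T_P$ that is trivial on $Z$ and has $\psi_i(w_j)=q_{ij}$ for $j\in I_P$. We show in §4 that it is well defined. Put
$$\Phi_P=\left\{\phi\in\operatorname{Hom}(\Lambda,T_P)\ \middle|\ \begin{aligned}&\phi(\chi_i)=w_i\ \text{ for all }i,\\ &\psi_i(\phi(\lambda))=\lambda(g_i)\ \text{ for all }\lambda\text{ and all non-heads }i\end{aligned}\right\}.$$

### Results

**Theorem A.** *The extensions are in bijection with the triples $(P,c,\phi)$, where $P$ is a polarization, $\phi\in\Phi_P$, and $c$ assigns to each block $E\in P$ a vector $(c_k)\in\Bbbk^E$ that is not a standard basis vector.*

*Explicitly, there is an embedding $\iota_c:T_P\to H^\times$ that is the identity on $Z$ and satisfies*
$$\iota_c(s_a)=\frac{[y_a,\iota_c(s_{a-1})]_{Q_{a-1}^{-1}}}{1-Q_{a-1}^{-1}},\qquad \iota_c(\tau_E)=g_E+\sum_{k\in E}c_kx_k .$$
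*With $U_\lambda=\iota_c\phi(\lambda)$, an element $p\in H^*$ acts by*
$$p\cdot u_\lambda=\sum_\mu\big\langle p,S^{-1}(U_\lambda^{(\mu)})\big\rangle\, u_{\lambda\mu^{-1}}.$$

**Corollary B.** *Suppose an extension exists.*

1. *Every component of the Dynkin diagram is of Cartan or super type A.*
2. *Each nonempty $\Phi_P$ is a torsor under $\operatorname{Hom}(\widehat Z,\bigcap_i\ker\psi_i)$.*
3. *There are infinitely many extensions if and only if $I$ contains a block.*

When $|G|$ is odd there are no blocks, and $Q_a=Q$ in every chain. Call the connected components of the graph on $I$ with edges $(q_{ij},q_{ji})\ne(1,1)$ *clusters*. A **frame** of a cluster $K$ is a chain $C=(1,\dots,n)\subseteq K$ together with an additional element of $G$, denoted $g_{n+1}$, such that:

- **(F1)** $g_2^N=\dots=g_{n+1}^N=1$;
- **(F2)** $\chi_n(g_{n+1})=Q^{-1}$, and $\chi_i(g_{n+1})=1$ for $i\in C\setminus\{n\}$ and for $i\notin K$;
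- **(F3)** each $k\in K\setminus C$ has $(g_k,\chi_k)=(g_{a+1}^{-1},\chi_a^{-1})$ for some $a\in C$. We then write $k=a'$.

**Theorem C.** *Let $|G|$ be odd.*

1. *The number of extensions is $|\operatorname{End}Z|\prod_Km(K)$, where $m(K)$ is the number of frames of the cluster $K$.*
2. *If $K$ has a frame, then*
$$m(K)=\begin{cases}|\{z\in Z:z^N=1\}|&\text{if there is no vertex }n',\\ 2&\text{if }1',\dots,n'\text{ all exist and }g_1^N=1,\\ 1&\text{otherwise.}\end{cases}$$
3. *Take any abelian group $G$ of odd order and distinct pairs $(g_i,\chi_i)$, with a frame for each cluster. These data come from some $H$ with a regular action if and only if, in each frame, $g_1^N=1$ or $\chi_1^N=\dots=\chi_n^N=1$. In that case $H$ and its action are unique up to isomorphism.*

Theorem A settles Cline's Question 1.3(c) for all pointed $H$. Section 7 recovers his counts and answers his question on Borel subalgebras in the negative. We do not classify all $H$ that possess a regular action.

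## 2. Preliminaries

### 2.1 The action

This description is the analogue for $A$ of the one in [EW] for fields. Let $x$ be $(g,1)$-skew-primitive of weight $\chi$. Since $x\cdot(ab)=x\cdot(ba)$,
$$(x\cdot a)(b-g\cdot b)=(x\cdot b)(a-g\cdot a).$$
If $g\ne1$, take $b=u_\lambda$ with $\lambda(g)\ne1$. Then $x$ acts as a scalar multiple of $u_\chi(1-g)$. If $g=1$, then $x$ acts as a derivation of $A$, hence as $0$.

A skew-primitive element generates a Hopf ideal, so by inner-faithfulness it vanishes if it acts as $0$. This gives (1.1) and the distinctness of the pairs $(g_i,\chi_i)$.

Let $\varepsilon_A:A\to\Bbbk$ be the character $u_\lambda\mapsto1$. By (1.1),
$$\varepsilon_A(y_i\cdot a)=\varepsilon_A(a).\tag{2.1}$$

### 2.2 The Nichols algebra

Let $H_m$ be the coradical filtration. Then $\operatorname{gr}H=\mathfrak B\#\Bbbk G$, where $\mathfrak B$ is the Nichols algebra of the span $V$ of the $x_i$. For $J\subseteq I$, let $\mathfrak B[J]\subseteq\mathfrak B$ be generated by the $x_j$, $j\in J$. Let $H[J]\subseteq H$ be generated by these elements and $G$.

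We use Angiono's theorem [An, §4]: *a finite-dimensional connected graded braided Hopf algebra of diagonal type that is generated in degree one is a Nichols algebra.* Apply it to $H[J]$, filtered by length of words in the $x_j$. The associated graded algebra is $\mathfrak B[J]\#\Bbbk G$, and it embeds in $\operatorname{gr}H$. Hence
$$\text{the image of }H[J]\cap H_m\text{ in }\operatorname{gr}_mH\text{ lies in }\mathfrak B[J]\#\Bbbk G.\tag{2.2}$$

"Homogeneous" refers to the $\mathbb N^I$-grading. A homogeneous $v$ has a $G$-degree $g_v$ and a weight $\chi_v$. The algebra $\mathfrak B$ has the standard skew derivations $D_k,\partial_k$, with $D_kx_l=\partial_kx_l=\delta_{kl}$ and
$$D_k(vv')=D_k(v)v'+\chi_k(g_v)vD_k(v'),\qquad \partial_k(vv')=v\partial_k(v')+\chi_{v'}(g_k)\partial_k(v)v'.$$
The part of $\Delta v$ with first factor of degree one is $\sum_kx_kg_k^{-1}g_v\otimes D_kv$. An element of positive degree killed by all $D_k$ is zero.

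Put $\operatorname{ad}_kv=[x_k,v]_{\chi_v(g_k)}$. Then
$$D_l\operatorname{ad}_kv=q_{kl}\operatorname{ad}_kD_lv+\delta_{kl}\big(1-\chi_v(g_k)\chi_k(g_v)\big)v.\tag{2.3}$$
In particular, $x_kx_l=q_{kl}x_lx_k$ in $\mathfrak B$ for distinct non-adjacent $k,l$.

Let $1,\dots,n$ be any induced path in the Dynkin diagram, and define $\sigma_a,h_a$ as for chains. Put $v_0=1$, $v_1=x_1$ and $v_a=\operatorname{ad}_av_{a-1}$. By (2.3),
$$D_lv_a=\delta_{la}\kappa_av_{a-1},\qquad \kappa_1=1,\quad\kappa_a=1-q_{a-1,a}q_{a,a-1}\ne0.\tag{2.4}$$
Let $\mathcal D_a=(\kappa_1\cdots\kappa_a)^{-1}D_1\cdots D_a$. If $v$ is homogeneous and killed by $D_1,\dots,D_a$, then
$$\mathcal D_a(v_av)=v,\qquad \mathcal D_a(vv_a)=\sigma_a(g_v)v.\tag{2.5}$$

### 2.3 Relations forced by the action

We have $\Delta y_i=x_i\otimes1+g_i\otimes y_i$ and $\varepsilon(y_i)=1$.

**Lemma 2.1.** *Let $v$ be a polynomial in the $y_j$, $j\in J$, with $\Delta v=g\otimes v+r\otimes1$ for some $g\in G$. Suppose that no $j\in J$ has $g_j=g$, or that $r$ has weight $\chi$ and no $j\in J$ has $(g_j,\chi_j)=(g,\chi)$. Then $v=\varepsilon(v)$ and $r=\varepsilon(v)(1-g)$.*

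*Proof.* The element $r=v-\varepsilon(v)g\in H[J]$ is $(g,1)$-skew-primitive. By (2.2) and the hypothesis, $r\in\Bbbk(1-g)$, so $v\in\Bbbk G$. By (2.1), $\lambda(v)=\varepsilon_A(v\cdot u_\lambda)=\varepsilon(v)$ for every $\lambda\in\Lambda$. ∎

**Lemma 2.2.**

(a) *$y_i^{\operatorname{ord}q_{ii}}=1$.*

(b) *If $q_{ij}q_{ji}=1$, where $i=j$ is allowed, then*
$$[y_i,y_j]_{q_{ij}}=1-q_{ij},\qquad[x_i,x_j]_{q_{ij}}=(1-q_{ij})(1-g_ig_j).$$
*If moreover $q_{ij}\ne1$, then $g_ig_j=1$ or $\chi_i\chi_j=1$.*

(c) *If $i\ne j$, $q_{ii}\ne-1$ and $q_{ii}q_{ij}q_{ji}=1$, then*
$$[y_i,[y_i,y_j]_{q_{ij}}]_{q_{ii}q_{ij}}=(1-q_{ij})(1-q_{ii}q_{ij}).$$

*Proof.* In each case the polynomial $r$ in question is a standard primitive element of the braided tensor algebra $T(V)$. Therefore $\Delta r(y)=r(x)\otimes1+g_r\otimes r(y)$, and we apply Lemma 2.1 with $J=\{i\}$ or $J=\{i,j\}$.

In (a) and (b), $g_r$ differs from $g_l$ for $l\in J$. In (c), $g_i^2g_j\ne g_j$ because $q_{ii}^2\ne1$. If $(g_r,\chi_r)=(g_i,\chi_i)$ in (c), then $q_{ij}=q_{ji}=q_{ii}^{-1}$, contradicting $q_{ii}q_{ij}q_{ji}=1$. The last assertion of (b) follows by comparing weights. ∎

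We also need a rule for coproducts, obtained by direct expansion. Suppose $\Delta v=\sum_bt_b\otimes e_b$, where $t_b$ has weight $\sigma\nu_b^{-1}$. Then
$$\Delta[y_k,v]_{\sigma(g_k)}=\sum_b\Big([x_k,t_b]_{\sigma(g_k)}\otimes e_b+g_kt_b\otimes[y_k,e_b]_{\nu_b(g_k)}\Big).\tag{2.6}$$

## 3. The group of a chain

Let $C=(1,\dots,n)$ be a chain. In this section $s_a$ denotes the element of $H$ defined by
$$s_0=1,\qquad s_a=[y_a,s_{a-1}]_{Q_{a-1}^{-1}}\big/(1-Q_{a-1}^{-1}).$$
Thus $s_1=y_1$ and $\varepsilon(s_a)=1$. From (1.2),
$$\chi_b(h_a)=\begin{cases}1&b<a,\\Q_a&b=a,\end{cases}\qquad\quad \sigma_b(g_a)=\begin{cases}Q_{a-1}^{-1}&b=a-1,\\Q_a/Q&b=a,\\1&\text{otherwise}\end{cases}\quad(a\ge2).\tag{3.1}$$
The class of $s_a$ in $\operatorname{gr}_aH$ is a nonzero multiple of $v_a$.

**Proposition 3.1.**

1. *$\Delta s_a=h_a\otimes s_a+\sum_{0\le b<a}t_{ab}\otimes s_b$, where $t_{ab}$ has weight $\sigma_a\sigma_b^{-1}$.*
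2. *The $s_a$ commute, satisfy (1.3), and give an embedding $\Gamma_C\to H^\times$.*
3. *Put $w_a=s_as_{a-1}^{-1}$ and $z_a=y_a-w_a$. Then $z_1=0$. For $a\ge2$ we have $z_a\ne0$ and $z_as_b=\sigma_b(g_a)s_bz_a$ for all $b$.*

*Proof.* By Lemma 2.2(b), $y_a$ and $y_b$ commute when $|a-b|\ge2$. So $y_a$ commutes with $s_b$ for $b\le a-2$. Part 1 follows by induction from (2.6).

For $a\ge2$ put
$$\Theta_a(v)=[v,s_{a-2}]_{Q_{a-2}^{-1}}\big/(1-Q_{a-2}^{-1}).$$
This map commutes with left and right multiplication by $y_a$ and $y_{a+1}$. It satisfies $\Theta_a(1)=s_{a-2}$ and $\Theta_a(y_{a-1})=s_{a-1}$.

**Step 1: $y_a$ commutes with $s_{a+1}$.** For $a=1$ this follows from $y_1^2=1$ if $Q_1=-1$. If $Q_1\ne-1$, then $q_{12}=1$ and it is Lemma 2.2(c).

Let $a\ge2$. Within this step rename the vertices $a-1,a,a+1$ as $1,2,3$. Put $\alpha=q_{21}$, $\beta=q_{32}$ and $q=q_{22}$, so that $q_{12}=(q\beta)^{-1}$ and $q_{23}=(q\alpha)^{-1}$. Put
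$$e=[y_2,y_1]_\alpha,\qquad v=[y_3,e]_\beta,\qquad\omega=[y_2,v].$$
By applying $\Theta_a$, it suffices to prove $\omega=0$.

*Case $q\ne-1$.* Then $Q_{a-1}=Q_a$, so $\alpha=\beta$. For $l=1,3$, Lemma 2.2(c) gives
$$R_l:=[y_2,[y_2,y_l]_{q_{2l}}]_{qq_{2l}}=(1-q_{2l})(1-qq_{2l}).$$
Expanding, and using only $y_1y_3=y_3y_1$, we find
$$(1+q)\omega=\alpha^{-1}y_3R_1-\alpha R_1y_3-q\alpha R_3y_1+q\alpha^3y_1R_3.$$
If $Q_a=Q$, then $q\alpha=1$ and $R_1=R_3=0$. Otherwise $\alpha=-1$ and the terms cancel.

*Case $q=-1$.* By Lemma 2.2, $y_2^2=1$, $x_2^2=1-g_2^2$, and one of $g_2^2,\chi_2^2$ is trivial. Put
$$h=g_1g_2g_3,\quad x_{32}=[x_3,x_2]_\beta,\quad\kappa=1+\alpha/\beta,\quad\kappa'=1+\beta/\alpha.$$
Write $v(x),\omega(x)$ for the polynomials $v,\omega$ evaluated at the $x_i$. Two applications of (2.6) give
$$\Delta v=v(x)\otimes1+\kappa x_{32}g_1\otimes y_1+\kappa'x_3g_1g_2\otimes e+h\otimes v.$$
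Apply (2.6) once more, using $[y_2,e]_{-\alpha}=(1-\alpha^2)y_1$:
$$\Delta\omega=\omega(x)\otimes1+g_2h\otimes\omega+c_v\otimes v+c_e\otimes e+c_1\otimes y_1.$$
The three coefficients vanish:
$$\begin{aligned}
c_v&=[x_2,h]=0,\\
c_e&=\kappa g_2x_{32}g_1+\kappa'[x_2,x_3g_1g_2]=(\kappa/\alpha-\kappa'/\beta)\,x_{32}g_1g_2=0,\\
c_1&=\kappa(\beta^{-1}x_3x_2^2-\beta x_2^2x_3)g_1+\kappa'(1-\alpha^2)g_2x_3g_1g_2\\
&=(\alpha+\beta)(\beta^{-2}-1)\,x_3(1-g_2^2)g_1=0 .
\end{aligned}$$
The last equality holds because $g_2^2=1$ or $\beta^2=\chi_2^2(g_3)=1$.

The pair $(g_1g_2^2g_3,\chi_1\chi_2^2\chi_3)$ is not $(g_2,\chi_2)$, because $\chi_3(h)=Q_{a+1}\ne1$. It is not $(g_1,\chi_1)$, since that would force $g_3=1$ or $\chi_3=1$. Likewise it is not $(g_3,\chi_3)$. Lemma 2.1 gives $\omega=0$.

It follows that $y_a$ commutes with every $s_b$, $b>a$. Hence the $s_a$ commute with each other, and so do the $v_a$.

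**Step 2: linear independence.** Call a monomial in the $s_a$, or in the $v_a$, *reduced* if the exponent of index $a$ is less than $\operatorname{ord}Q_a$ for all $a$. Let $v_a^m\mathfrak m$ be reduced, with $m>0$ and $\mathfrak m$ involving only indices greater than $a$. By (2.4) and (3.1),
$$D_a(v_a^m\mathfrak m)=\kappa_a(1+Q_a+\dots+Q_a^{m-1})\,v_{a-1}v_a^{m-1}\mathfrak m.$$
By induction on degree, reduced monomials in the $v_a$ are nonzero. Their $\mathbb N^I$-degrees are distinct, so they are linearly independent. Hence so are the reduced monomials in the $s_a$.

For $b\ge2$, the derivation $\partial_b$ kills every $v_a$. Passing to $\operatorname{gr}H$ and applying $\partial_b$, we obtain:

> $(*)$ For $b\ge2$, as $\mathfrak m$ runs over the reduced monomials in $s_1,\dots,s_{b-1}$, the elements $\mathfrak m,\ \mathfrak my_b,\ \mathfrak ms_b$ are linearly independent.

We now prove (1.3) and part 3 by induction on $a$. The case $a=1$ is Lemma 2.2(a). Let $a\ge2$. By induction, for $b<a$ the element $s_b$ is invertible and the algebra $B_b=\Bbbk[s_1,\dots,s_b]$ has the reduced monomials as a basis. By $(*)$, for $2\le b\le a$ the elements $1,w_b,z_b$ are left linearly independent over $B_{b-1}$. In particular $z_a\ne0$.

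**Step 3: commutation with $z_a$.** Put $\alpha=Q_{a-1}^{-1}$ and $p=q_{aa}\alpha=Q_a/Q$. The definition of $s_a$ says that $z_as_{a-1}=\alpha s_{a-1}z_a$. By Step 1, $z_a$ commutes with $s_b$ for $b\ne a-1,a$.

By Lemma 2.2, $[y_a,[y_a,y_{a-1}]_\alpha]_p$ equals $(1-\alpha)(1-p)y_{a-1}$ if $q_{aa}=-1$, and $(1-\alpha)(1-p)$ otherwise. Applying $\Theta_a$ gives
$$[y_a,s_a]_p=(1-p)s,$$
with $s=s_{a-1}$ or $s=s_{a-2}$ respectively. Therefore
$$[z_a,s_a]_p=(1-p)(s-w_as_a).$$
Conjugation by $s_{a-1}$ multiplies the left side by $\alpha^{-1}\ne1$ and fixes the right side. So both sides vanish. This proves part 3 for $a$. If $Q_a\ne Q$, it also gives $s_a^2=s_{a-1}s$, which is (1.3).

**Step 4: if $Q_a=Q$, then $s_a^N=1$.** Now $p=1$, so $s_a$ commutes with $y_1,\dots,y_a$. By (3.1), $h_at_{ab}=Qt_{ab}h_a$. The $q$-binomial formula gives
$$\Delta(s_a^N)=h_a^N\otimes s_a^N+\xi,\qquad\xi\in H\otimes B_{a-1}.$$
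Since $h_a^N$ commutes with $x_1,\dots,x_a$, the element $\xi$ commutes with $\Delta y_1,\dots,\Delta y_a$.

Suppose $\xi\in H\otimes B_{b-1}$ with $2\le b\le a$. Write $\xi=\sum c_{\mathfrak m}\otimes\mathfrak m$ over reduced monomials. We have $z_b\mathfrak m=\theta_{\mathfrak m}\mathfrak mz_b$, where $\theta_{\mathfrak m}=1$ exactly when $s_{b-1}$ does not occur in $\mathfrak m$. Then
$$0=[\Delta y_b,\xi]=\sum_{\mathfrak m}\Big([x_b,c_{\mathfrak m}]\otimes\mathfrak m+[g_b,c_{\mathfrak m}]\otimes\mathfrak mw_b+(\theta_{\mathfrak m}g_bc_{\mathfrak m}-c_{\mathfrak m}g_b)\otimes\mathfrak mz_b\Big).$$
By independence, $(\theta_{\mathfrak m}-1)c_{\mathfrak m}=0$. Thus $\xi\in H\otimes B_{b-2}$.

Descending, we get $\xi\in H\otimes1$. For $b\le a$ we have $\chi_b(h_a^N)=1$, so $h_a^N\ne g_b$. Lemma 2.1 gives $s_a^N=1$.

Finally, every element of $\Gamma_C$ is a reduced monomial, so $\Gamma_C\to H^\times$ is injective by Step 2. ∎

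## 4. Construction of the extensions

Extensions correspond to coactions $\rho:A\to H\otimes A$, $a\mapsto a_{-1}\otimes a_0$, that are algebra maps and satisfy the Yetter–Drinfel'd condition
$$h_1a_{-1}\otimes h_2\cdot a_0=(h_1\cdot a)_{-1}h_2\otimes(h_1\cdot a)_0\tag{4.1}$$
in Sweedler notation. The correspondence is $p\cdot a=\langle p,S^{-1}a_{-1}\rangle a_0$. This is the standard identification of $D(H)$-modules with Yetter–Drinfel'd modules [M, §10.6], written for left comodules.

**Lemma 4.1.** *The formula $\rho(u_\lambda)=\sum_\mu U_\lambda^{(\mu)}\otimes u_{\lambda\mu^{-1}}$ identifies extensions with homomorphisms $U:\Lambda\to H^\times$ such that $\varepsilon(U_\lambda)=1$ and*

- **(C)** *$\Delta U_\lambda=\sum_\nu c_{\lambda\nu}\otimes U_\nu$ for some $c_{\lambda\nu}$ of weight $\lambda\nu^{-1}$;*
- **(Y)** *$[y_i,U_\lambda]_{\lambda(g_i)}=(1-\lambda(g_i))U_{\lambda\chi_i}$ for all $i,\lambda$.*

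*With $z_i=y_i-U_{\chi_i}$, condition (Y) reads $z_iU_\lambda=\lambda(g_i)U_\lambda z_i$. Condition (C) need only be checked on generators of $\Lambda$.*

*Proof.* It suffices to impose (4.1) for $h\in G$ and $h=x_i$. Write $\rho(u_\lambda)=\sum c_{\lambda\nu}\otimes u_\nu$. For $h\in G$, condition (4.1) says that $c_{\lambda\nu}$ has weight $\lambda\nu^{-1}$. So $\rho$ is determined by $U_\lambda=(\mathrm{id}\otimes\varepsilon_A)\rho(u_\lambda)$.

Applying $\varepsilon_A$ to the last factor is injective on each weight space of $H\otimes A$ and of $H\otimes H\otimes A$. The remaining axioms may therefore be tested after applying it. Multiplicativity says that $U$ is a homomorphism, the counit axiom says $\varepsilon(U_\lambda)=1$, and coassociativity is (C). The coefficients in (C) are necessarily the weight components of $U_\lambda$, as one sees by applying $\mathrm{id}\otimes\varepsilon$. For $h=x_i$, condition (4.1) becomes
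$$x_iU_\lambda+g_iU_\lambda-\lambda(g_i)U_\lambda g_i=(1-\lambda(g_i))U_{\lambda\chi_i}+\lambda(g_i)U_\lambda x_i,$$
which is (Y). Coassociativity is an equality of algebra maps, so it can be checked on generators. ∎

Fix a polarization $P$ and vectors $c$ as in Theorem A. Put $\eta_E=\sum_{k\in E}c_kx_k$.

**The embedding $\iota_c$.** By Lemma 2.2(b), the $x_k$ in a block anticommute and have square zero, so $(g_E+\eta_E)^2=1$. The elements $x_i,g_i$ belonging to different members of $P$ commute. With Proposition 3.1, this shows that $\iota_c$ is a homomorphism.

A product of nonzero elements of algebras $\mathfrak B[J]$ with disjoint sets $J$ is nonzero, as one sees by applying the $D_k$. Taking leading terms, an element of $\ker\iota_c$ must therefore have the form $z\prod\tau_E$, with $z\in Z$ and $\eta_E=0$ for every block that occurs. Its image is $z\prod g_E$. Evaluating the characters $\chi_k$ shows that no block occurs, and then $z=1$. So $\iota_c$ is injective, and we identify $T_P$ with its image.

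**The characters $\psi_i$.** Put $z_i=y_i-w_i$. We claim that for every non-head $i$,
$$z_i\ne0,\qquad z_iw_j=q_{ij}w_jz_i\quad(j\in I_P).\tag{4.2}$$
For $i$ in a chain this follows from Proposition 3.1. For $i$ in a block $E$, the element $z_i=x_i-\eta_E$ is nonzero and anticommutes with $g_E+\eta_E$.

Let $i$ be attached to $a\in C$. Then $z_i\neq0$ by (2.2). The element $z_i$ commutes with the $w_j$ belonging to other members of $P$. Put $p=Q_a^{-1}$. We have $q_{ia}=p^{-1}$, $q_{i,a+1}=p$ if $a<n$, and $q_{ib}=1$ for all other $b\in C$. By Lemma 2.2(b), $y_i$ commutes with $s_b$ for $b<a$, and
$$[y_i,s_a]_{p^{-1}}=(1-p^{-1})s_{a-1}.$$
This says $z_is_a=Q_as_az_i$. If $a<n$, we also have $[y_i,y_{a+1}]_p=1-p$, so
$$[y_i,[y_{a+1},s_a]_p]=(p-1)[y_{a+1},s_{a-1}]=0.$$
Hence $y_i$ and $z_i$ commute with $s_b$ for all $b>a$. This proves (4.2).

Consequently $z_it=\psi_i(t)\,tz_i$ for $t\in T_P$, where $\psi_i$ is a character with the values prescribed in §1.

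**The extension.** Let $\phi\in\Phi_P$ and $U=\iota_c\phi$. Then $\varepsilon(U_\lambda)=1$. Condition (Y) holds by the definition of $\Phi_P$, since $z_i=0$ for heads.

The group $\Lambda$ is generated by $\phi^{-1}(Z)$, the $\sigma_a$, and the $\chi_k$ with $k$ in a block of $P$. Condition (C) is clear on $\phi^{-1}(Z)$. For $\sigma_a$ it is Proposition 3.1(1). For $k\in E$ it reads
$$\Delta U_{\chi_k}=g_E\otimes U_{\chi_k}+\sum_{l\in E}c_lx_l\otimes U_{\chi_k\chi_l^{-1}},$$
which holds because $U_{\chi_k\chi_l^{-1}}=1$. So $U$ defines an extension.

The triple is recovered from $U$ as follows. The heads are the $i$ with $U_{\chi_i}=y_i$, and they determine the chains. The blocks consist of the remaining vertices that are not attached to these chains. The $U_{\chi_k}$ determine $c$, and $\phi=\iota_c^{-1}U$. Thus distinct triples give distinct extensions.

## 5. Every extension arises in this way

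Fix $U$ as in Lemma 4.1. Write $W_i=U_{\chi_i}$ and $z_i=y_i-W_i$. Call $i$ a *head* if $W_i=y_i$.

Let $d(\lambda)$ be the least $m$ with $U_\lambda\in H_m$. The $u_\lambda$ with $d(\lambda)\le m$ span $A_m=\rho^{-1}(H_m\otimes A)$. As for any comodule, $\rho(A_m)\subseteq\sum_rH_r\otimes A_{m-r}$. Comparing weights, we get
$$\Delta U_\lambda=h\otimes U_\lambda+\sum_{d(\nu)<d(\lambda)}c_{\lambda\nu}\otimes U_\nu,\qquad h=c_{\lambda\lambda}\in G,\quad c_{\lambda\nu}\in H_{d(\lambda)-d(\nu)}.\tag{5.1}$$
In particular $L=\{\lambda:d(\lambda)=0\}$ is a subgroup, and $U(L)\subseteq G$.

**Lemma 5.1.**

(a) *If $j$ is a head and $q_{ij}=1$, then $q_{ji}=1$.*

(b) *Let $\lambda\in L$, $f=U_\lambda$ and $i\in I$. Then at least one of the following holds:*

- *$\lambda(g_i)=\chi_i(f)=1$;*
- *$W_i=g_i$ and $\lambda(g_i)\chi_i(f)=1$;*
- *$i$ is a head and $\chi_i(f)=1$.*

*Proof.* (a) By (Y), $y_iy_j=y_jy_i$. So $x_ix_j=x_jx_i$ in $\mathfrak B$. Apply $D_i$.

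(b) Condition (Y) reads
$$(1-\lambda(g_i)\chi_i(f))x_i=(1-\lambda(g_i))(W_i-g_i).$$
If $\lambda(g_i)=1$, then $\chi_i(f)=1$. Otherwise $W_i=g_i+cx_i$, with $c$ given by this equation. If $c=0$ we have the second alternative. If $c\ne0$, then $\chi_i(f)=1$ because $f$ commutes with $W_i$, and hence $c=1$. ∎

### 5.1 Degrees zero and one

Suppose $d(\lambda)=1$. For $\nu\in L$, the coefficient $c_{\lambda\nu}$ is $(h,U_\nu)$-skew-primitive of nontrivial weight. Therefore
$$U_\lambda=\Big(1+\sum_{k\in J}c_kx_kg_k^{-1}\Big)h,\qquad c_k\ne0,\quad\lambda\chi_k^{-1}\in L,\quad U_{\lambda\chi_k^{-1}}=g_k^{-1}h,\tag{5.2}$$
for some nonempty $J\subseteq I$. Call $j$ *low* if $W_j=g_j$, or if $j$ belongs to such a set $J$. Heads are low.

**Lemma 5.2.** *A low vertex $j$ that is not a head lies in a block $E$. Moreover, $W_k=g_E+\sum_{l\in E}c_lx_l$ for all $k\in E$, where $(c_l)$ is independent of $k$ and is not a standard basis vector.*

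*Proof.* First suppose $W_j=g_j$, and apply Lemma 5.1(b) to $\lambda=\chi_j$. If $q_{ij}=1$, then $q_{ji}=1$. If $q_{ij}\ne1$, the third alternative is excluded by Lemma 5.1(a), so $W_i=g_i$ and $q_{ij}q_{ji}=1$. Since $U_{\chi_i\chi_j}=g_ig_j$, Lemma 2.2(b) then gives $g_ig_j=1$. Taking $i=j$ shows $g_j^2=1$.

So the $i$ with $q_{ij}\ne1$ are exactly those with $g_i=g_j$, and they satisfy $W_i=g_i$. Applying the same argument to each of them shows that they form a block, with $c=0$.

Now suppose $j\in J$ as in (5.2).

*The braiding on $J$ is $-1$.* Put $\xi=\sum c_kx_kg_k^{-1}$. Then $W_k=(1+\xi)g_k$ for $k\in J$. The element $W_j^{-1}W_k=g_j^{-1}g_k$ commutes with $W_j$, so $q_{jl}=q_{kl}$ for $k,l\in J$. If $|J|\ge2$, Lemma 5.1(b) for $\chi_k\chi_j^{-1}\in L$ gives $q_{jk}=q_{jj}$. Hence all $q_{kl}$ with $k,l\in J$ have the same value $q$.

Put $\eta_j=\xi g_j$, so that $z_j=x_j-\eta_j\ne0$. Separate the eigenvalues $q$ and $q^2$ of conjugation by $g_j$ in the equation $z_jW_j=qW_jz_j$. This gives $(1-q^2)z_jg_j=0$ and $[z_j,\eta_j]_q=0$. So $q=-1$ and $x_j\eta_j+\eta_jx_j=2\eta_j^2$.

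*The $g_k$, $k\in J$, all equal one involution.* Put $\pi=\sum c_kg_k^{-1}$ and $\gamma=\sum c_k$. By Lemma 2.2(b), $x_kx_l+x_lx_k=2(1-g_kg_l)$ for $k,l\in J$, so $\eta_j^2=g_j^2(\pi^2-\gamma^2)$. We obtain, for every $j\in J$,
$$g_j^{-1}\pi-\gamma=\pi^2-\gamma^2,\qquad g_j^{-2}W_j^2=1-\gamma+g_j^{-1}\pi.\tag{5.3}$$
The second expression is an element $f\in G$, because $W_j^2=U_{\chi_j^2}$ lies in $\Bbbk G$. We use the following observation.

> $(\dagger)$ If distinct $k,l\in J$ have $g_k=g_l$, then $g_m=g_k^{-1}$ for all $m\in J$.

Indeed $\chi_k\ne\chi_l$, so one of $\chi_m\chi_k$, $\chi_m\chi_l$ is nontrivial, and Lemma 2.2(b) applies.

Suppose $t=g_jg_k^{-1}\ne1$ for some $k\in J$. The first equation in (5.3), for $j$ and for $k$, gives $t\pi=\pi$. Multiplying both equations by $1-t$ gives $\gamma^2=\gamma$ and $(1-t)f=(1-t)(1-\gamma)$. Hence $\gamma=0$, $f=1$ and $\pi=0$. But then two of the $g_k$ coincide, and $(\dagger)$ gives $t=1$, a contradiction.

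So all $g_k$, $k\in J$, equal one element $g$. If $|J|\ge2$, then $g^2=1$ by $(\dagger)$. If $J=\{j\}$, then $\gamma\ne0,1$, and (5.3) gives $(\gamma-\gamma^2)(g^{-2}-1)=0$. Thus $g^2=1$ in both cases, and
$$W_k=W:=g+\eta\quad(k\in J),\qquad \eta=\sum_{k\in J} c_kx_k.$$

*The other vertices.* Let $i\notin J$. The scalar $p=q_{ik}$ is independent of $k\in J$. If $z_i\ne0$, this follows from $z_iW=q_{ik}Wz_i$. If $z_i=0$, then $x_i\eta=\eta x_i$ in $\mathfrak B$, and $D_k$ gives $q_{ik}=1$.

Put $r=\chi_i(g)=\pm1$. By (Y), the element $Y=[y_i,W]_p=(1-p)U_{\chi_i\chi_j}$ satisfies $z_jY=-rYz_j$. Its class in degree two is $v=[x_i,\eta]_p$. We have $D_iv=(1-pr)\eta$ and $D_kv=0$ for $k\in J$. Apply to $z_jv=-rvz_j$ a derivation $D_k$ with $D_kz_j\ne0$. This gives $(1-pr)v=0$, and applying $D_i$ gives $pr=1$.

Suppose $p=r=-1$. Computing $Y$ by Lemma 2.2(b) gives
$$U_{\chi_i\chi_j}=\gamma+(1-\gamma)g_ig.$$
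If $g_i\ne g$, the same lemma gives $\chi_i\chi_k=1$ for all $k\in J$. Then $J=\{j\}$ and $\gamma=1$, contradicting $z_j\ne0$. So $g_i=g$ and $W_i=W^{-1}=W$.

Let $E=\{k:g_k=g\}$. We have shown that $W_k=W$ on $E$, and that $p=r=1$ for $i\notin E$. Thus $q_{ki}=1$ for $k\in E$ and $i\notin E$. Also $q_{ik}=1$: use $z_iW=q_{ik}Wz_i$ if $z_i\ne0$, and Lemma 5.1(a) otherwise. So $E$ is a block. Its vector $(c_k)$ has support $J\ni j$, and it is not a standard basis vector because $z_j\ne0$. ∎

### 5.2 Heads generate chains

**Lemma 5.3.** *The component of a head is a chain with that head, and $U_{\sigma_a}=s_a$ for all its vertices $a$.*

*Proof.* Call a nonzero homogeneous $v\in\mathfrak B$ of degree $m$ *visible* if $U_{\chi_v}\in H_m$ and its class in $\operatorname{gr}_mH$ is a nonzero multiple of $v$. Since $U$ is a homomorphism satisfying (Y):

- visible elements commute;
- if $v$ is visible and $\operatorname{ad}_kv\ne0$, then $\operatorname{ad}_kv$ is visible;
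- if $v,v'$ are visible and $\operatorname{ad}_kv$, $\operatorname{ad}_kv'$ are nonzero, then
$$v\operatorname{ad}_k(v')\in\Bbbk\operatorname{ad}_k(v)\,v'.\tag{5.4}$$

Number the head $1$, so that $v_1=x_1$ is visible. Suppose we have an induced path $1,\dots,a$ such that $1,\dots,a-1$ have no neighbours outside it. Then $v_1,\dots,v_a$ are visible.

Let $k,l$ be neighbours of $a$ outside the path, possibly equal. By (2.4), $v'=\operatorname{ad}_kv_a$ and $v''=\operatorname{ad}_lv_a$ are visible and killed by $D_1,\dots,D_a$. These derivations also kill $v=\operatorname{ad}_lv'$. If $v\ne0$, then (5.4) gives $v_av\in\Bbbk v''v'$, and applying $\mathcal D_a$ gives a contradiction. So $v=0$, and by (2.3),
$$0=D_kv=q_{lk}(1-q_{ak}q_{ka})v''+\delta_{kl}(1-q_{kk}^2q_{ak}q_{ka})v'.$$
Hence $k=l$ and
$$(1+q_{kk})(1-q_{kk}q_{ak}q_{ka})=0.\tag{5.5}$$
By induction the component is a path $1,\dots,n$, and all $v_a$ are visible. We may assume $n\ge2$.

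For $b<a$, apply $\mathcal D_b$ to $v_bv_a=v_av_b$. This gives $\sigma_b(h_a)=1$, hence $\chi_b(h_a)=1$. It follows that $q_{ab}=q_{ba}=1$ for $b\le a-2$. With $Q_a:=\chi_a(h_a)$, it also follows that
$$q_{a+1,a}=Q_a^{-1},\qquad Q_1=q_{11},\qquad Q_a=q_{a-1,a}q_{aa}\quad(a\ge2).$$

Let $2\le a<n$ and $v=\operatorname{ad}_av_{a+1}$. This element is killed by $D_1,\dots,D_{a-1}$. If $v\ne0$, then (5.4) gives $v_{a-1}v\in\Bbbk v_av_{a+1}$, and $\mathcal D_{a-1}$ gives a contradiction. Thus
$$0=D_av=(1-\sigma_{a+1}(g_a))v_{a+1}.$$
Equivalently, $Q_aq_{a,a+1}=Q_{a-1}q_{a-1,a}$. So (1.2) holds with $Q_0=Q:=Q_1q_{12}$.

Applying $D_2$ to $x_1v_2=v_2x_1$ gives $(q_{12}-1)x_1^2=0$ in $\mathfrak B$. Hence $Q_1\in\{Q,-1\}$. For $a\ge2$, (5.5) says that $Q_a=-Q/Q_{a-1}$ or $Q_a=Q_{a-1}$. So all $Q_a\in\{Q,-1\}$. Finally $Q\ne1$, because $q_{12}q_{21}=Q/Q_1^2\ne1$.

The component is therefore a chain, and (Y) gives $U_{\sigma_a}=s_a$ by induction. ∎

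**Lemma 5.4.** *Let $C$ be the chain of a head, and let $k\notin C$. Suppose $q_{ka}\ne1$ for some $a\in C$, and take $a$ minimal. Then $W_k=w_a^{-1}$, and for all $b\in C$,*
$$q_{kb}=q_{ba},\qquad\sigma_b(g_k)=Q_a^{\delta_{ab}}.$$

*Proof.* By Lemma 2.2(b), $y_k$ commutes with $s_{a-1}$ and $[y_k,s_a]_{q_{ka}}=(1-q_{ka})s_{a-1}$. So (Y) gives $W_k=w_a^{-1}$.

Put $\nu=\chi_k\chi_a$. Since $U_\nu=1$, we have $\nu(g_i)=1$ whenever $z_i\ne0$. This covers $i=k$, by (2.2), and $i\in C\setminus\{1\}$, by Proposition 3.1.

Suppose $\nu(g_1)\ne1$. Then $g_kg_a=1$ by Lemma 2.2(b). For $a=1$ this contradicts $\nu(g_k)=1$. For $a>1$ it gives $q_{k,a-1}=Q_{a-1}\ne1$, contradicting minimality.

So $\nu(g_b)=1$ for all $b\in C$, which says $q_{kb}=q_{bk}^{-1}=q_{ba}$. Hence $\sigma_b(g_k)=\chi_a(h_b)$. Use (3.1) for $b\ge a$ and minimality for $b<a$. ∎

### 5.3 Exhaustion

Let $P$ consist of the chains of the heads and the blocks given by Lemma 5.2. They are disjoint: a chain contains only one head, and the vertices of these blocks are isolated non-heads. Their union $I_P$ is a union of components and contains all low vertices.

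**Lemma 5.5.** *$\Lambda$ is generated by $L$ and the $\chi_i$, $i\in I_P$.*

*Proof.* Let $M$ be the subgroup they generate. Then $U(M)\subseteq H[I_P]$. By (5.2), $M$ contains every $\lambda$ with $d(\lambda)\le1$.

Suppose $\lambda\notin M$, with $d=d(\lambda)\ge2$ minimal. Let $\overline U=\sum_{g\in G}v^{(g)}g\ne0$ be the class of $U_\lambda$ in $\operatorname{gr}_dH$. Let $v$ be a nonzero homogeneous component of some $v^{(g)}$. By (5.1) and (2.2), $D_kv\in\mathfrak B[I_P]$ for all $k$.

Suppose $v\notin\mathfrak B[I_P]$. Comparing $\mathbb N^I$-degrees, $D_jv=0$ for $j\in I_P$. Since some $D_kv$ is nonzero, $v$ involves exactly one letter $x_k$ with $k\notin I_P$, and involves it once. This letter commutes up to scalars with the $x_j$, $j\in I_P$. So $v=x_kv'$ with $v'\in\mathfrak B[I_P]$ of positive degree. Then $0=D_kD_jv=q_{kj}D_jv'$ for all $j\in I_P$, so $v'=0$, a contradiction.

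Hence $\overline U\in\mathfrak B[I_P]\#\Bbbk G$, all of whose weights lie in $M$. But $\overline U$ is the class of $\sum_{\nu\in M}c_{\lambda\nu}$, whose weights lie in $\lambda M$. So $\overline U=0$, a contradiction. ∎

*End of the proof of Theorem A.* For $a$ in a chain we have $w_a\notin H[I\setminus\{a\}]$. Otherwise $s_a$ would lie in that subalgebra, contrary to (2.2). So $w_a\ne w_b^{\pm1}$ for $a,b$ in different chains. By Lemma 5.4, $q_{ab}=1$ for such $a,b$, and each $k\notin I_P$ satisfies the hypothesis of that lemma for at most one chain.

Let $k\notin I_P$. It is not low, so $\lambda(g_k)=1$ for $\lambda\in L$, by Lemma 5.1(b). Since $g_k\ne1$, Lemma 5.5 gives $q_{ka}\ne1$ for some $a\in I_P$. This $a$ lies in a chain, so $k$ is attached by Lemma 5.4.

Thus $P$ is a polarization. With $c$ from Lemma 5.2, we have $W_i=\iota_c(w_i)$ for all $i$.

Let $\lambda\in L$ and $f=U_\lambda$. By Lemma 5.1(b), $\chi_i(f)=1$ unless $W_i=g_i$, that is, unless $i$ lies in a block $E\in P$ with $\eta_E=0$. On such a block, $\chi_i(f)=\lambda(g_E)=\pm1$ is constant. So $f$ is a product of an element of $Z$ and some of the elements $g_E=\iota_c(\tau_E)$ for these blocks.

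By Lemma 5.5, $U=\iota_c\phi$ for a homomorphism $\phi:\Lambda\to T_P$. By (Y) and (4.2), $\phi\in\Phi_P$. ∎

## 6. Proofs of Corollary B and Theorem C

### Proof of Corollary B

(1) Fix a triple $(P,c,\phi)$. Chains are of Cartan or super type A, and blocks consist of isolated vertices. If $k,l$ are attached to $a,b$, then Lemma 5.4 gives
$$q_{kl}=\psi_k(w_b^{-1})=q_{kb}^{-1}=q_{ba}^{-1}.$$

Suppose distinct $k,l$ are attached to the same $a\in C$. Then $\psi_k=\psi_l$, so $g_k=g_l$ and $\chi_k\ne\chi_l$. Lemma 2.2(b) gives $g_kg_a=1$, hence $q_{ab}q_{ba}=1$ for all $b\in C$. So $C=\{a\}$ and $q_{aa}=-1$, and the vertices attached to $a$ are isolated.

In every other case, the vertices attached to $C$ form a copy of an induced subdiagram of $C$ with all labels inverted. Its components are again of Cartan or super type A.

(2) Two elements of $\Phi_P$ differ by an arbitrary homomorphism $\Lambda/\langle\chi_i\rangle\to\bigcap\ker\psi_i$, and $\Lambda/\langle\chi_i\rangle=\widehat Z$.

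(3) Without blocks there are finitely many triples. Let $E$ be a block and $(P,c,\phi)$ a triple. If $E\in P$, vary $c$.

Otherwise $E$ contains exactly one chain $\{j\}$ of $P$, and the vertices attached to $j$ are the other vertices of $E$. Replace $\{j\}$ by the block $E$. This changes neither $T_P$ nor the $w_i$. Replace the corresponding $\mathbb Z/2$-component of $\phi$ by $\lambda\mapsto\lambda(g_E)\in\{\pm1\}$. The result lies in $\Phi$ for the new polarization, and we can again vary $c$. ∎

### Proof of Theorem C

(1) Here $\Gamma_C=(\mathbb Z/N)^n$. For $\phi\in\Phi_P$, write $\phi(\lambda)=f(\lambda)\prod_as_a^{e_a(\lambda)}$ with $f(\lambda)\in Z$. For each chain define $g_{n+1}$ by $\lambda(g_{n+1})=Q^{-e_n(\lambda)}$. By (3.1), the conditions involving the $\psi_i$ say that
$$\lambda(g_{a+1})=Q^{-e_a(\lambda)}\quad(1\le a\le n),\qquad g_k=g_{a+1}^{-1}\quad(k\text{ attached to }a).\tag{6.1}$$
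This gives (F1). For $k$ attached to $a$ we have $\chi_a(g_kg_a)=Q^2\ne1$. So $\chi_k=\chi_a^{-1}$ by Lemma 2.2(b), which gives (F3).

The conditions $\phi(\chi_i)=w_i$, together with $q_{ab}=1$ between different chains, show that each chain and its attached vertices form a cluster. They also give (F2) and $f\in\operatorname{Hom}(\widehat Z,Z)$.

Conversely, take a frame for each cluster and any $f\in\operatorname{Hom}(\widehat Z,Z)$. We have $\sigma_b(g_{a+1})=Q^{-\delta_{ab}}$, so the chains form a polarization in which $a'$ is attached to $a$. By (F1), formula (6.1) defines the $e_a$. By (1.2), (F2) and (F3), the resulting $\phi$ lies in $\Phi_P$. The two constructions are mutually inverse.

(2) The $\chi_a$, $a\in C$, are distinct, so the labels $a'$ do not depend on $g_{n+1}$. If $n'$ exists, it determines $g_{n+1}$. Otherwise $g_{n+1}$ ranges over a coset of $\{z\in Z:z^N=1\}$.

The numbering of a chain is forced by $q_{a,a+1}=1\ne q_{a+1,a}$. The chain of a frame contains at least half of $K$. So a second chain can occur only if all $a'$ exist, and it must then be $K\setminus C$.

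In that case $q_{a'b'}=\chi_b(g_{a+1})$, so $(n',\dots,1')$ is a chain with parameter $Q^{-1}$. Condition (F3) forces its additional element to be $g_1^{-1}$. With this choice (F2) and (F3) hold, and (F1) holds exactly when $g_1^N=1$.

(3) Formula (1.1) makes $A$ a module algebra over $T(V)\#\Bbbk G$. Any $H$ as required is the quotient $H'$ of $T(V)\#\Bbbk G$ by the largest Hopf ideal annihilating $A$. This proves uniqueness.

*Necessity.* Take an extension given by the frames. We have $U_{\sigma_a^N}=1$ and $h_a^N=g_1^N$. The $q$-binomial formula applied to $\rho(u_{\sigma_a})^N$ gives
$$(1-g_1^N)\otimes u_{\sigma_a^N}=\Big(\sum_{0\le b<a}t_{ab}\otimes u_{\sigma_b}\Big)^N.$$
If $g_1^N\ne1$, then $\sigma_a^N=\prod_{0\le b<a}\sigma_b^{m_b}$ for some $m_b\ge0$ with $\sum m_b=N$. Evaluating at $g_{b+1}$ gives $N\mid m_b$ for $b\ge1$. So $\sigma_a^N=\sigma_b^N$ for some $0\le b<a$. By induction, all $\sigma_a^N=1$.

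*Sufficiency.* The components of the Dynkin diagram are of Cartan type A. We use two facts about type $A_n$ with $N>2$, from [AS, §6].

- The Nichols algebra is presented by the quantum Serre relations and the relations $x_\beta^N=0$, where the root vectors $x_\beta$ are indexed by intervals $\beta$.
- Modulo the Serre relations, $\Delta x_\beta^N-x_\beta^N\otimes1-g_\beta^N\otimes x_\beta^N$ is a linear combination of terms $x_{\beta_1}^Ng_{\beta_2}^N\otimes x_{\beta_2}^N$, where $\beta$ is split into two nonempty intervals $\beta_1,\beta_2$.

By §2.1, a $(g,1)$-skew-primitive element of $H'$ of weight $\chi$ is zero if $g=1$, and lies in $\Bbbk G$ if $\chi=1$. If it comes from a homogeneous primitive element $r\in T(V)$, then $r(y)=r(x)+r(1,\dots,1)g$. By (2.1) it then acts as $r(1,\dots,1)u_\chi(1-g)$.

For adjacent $i,j$ we have $q_{ij}\in\{1,q_{ii}^{-1}\}$. So the Serre polynomial vanishes at $(1,\dots,1)$, and hence in $H'$.

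For non-adjacent $i,j$, either $q_{ij}=1$, or $\{i,j\}=\{a,a'\}$ and $\chi_i\chi_j=1$, or $\{i,j\}=\{a+1,a'\}$ and $g_ig_j=1$. In each case $[x_i,x_j]_{q_{ij}}\in\Bbbk G$, and it is zero inside a component.

If the interval $\beta$ contains no head, then $g_\beta^N=1$. By induction $x_\beta^N$ is primitive, hence zero. For $\beta=\{1,\dots,a\}$ it follows that $x_\beta^N$ is $(g_1^N,1)$-skew-primitive of weight $\sigma_a^N$. By hypothesis it lies in $\Bbbk G$.

So the graded Hopf algebra of $H'$ for the length filtration is a quotient of the finite-dimensional $\mathfrak B\#\Bbbk G$. The quotient map is injective on skew-primitive elements, by (1.1) and the distinctness of the pairs $(g_i,\chi_i)$. It is therefore an isomorphism, and $H'$ is the required Hopf algebra. ∎

## 7. Examples

**Rank one.** Let $G$ be cyclic, $I=\{1\}$ and $t=|Z|$. Then $\chi_1$ is the $t$-th power of a generator of $\Lambda$. For the chain $\{1\}$ we have $T_P=Z\times\mathbb Z/N$. So $|\Phi_P|=t$ if $\gcd(t,N)=1$, and $\Phi_P$ is empty otherwise.

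If $g_1^2=1$, then $t$ is odd, and the block $\{1\}$ contributes $t$ further extensions for each $c\in\Bbbk\setminus\{1\}$. This recovers Cline's counts for the Taft and Sweedler algebras, for $H_n(\zeta,m,t)$, and for $T(4,2,1)$, where $t=N=2$.

**Cline's question on Borel subalgebras.** Let $q$ have odd order, and let $\mathfrak g=\mathfrak{sl}_2^{\oplus r}$, so that $u_q(\mathfrak g)=u_q(\mathfrak{sl}_2)^{\otimes r}$. Here $Z=1$, and there are $r$ clusters, each with two frames. So there are $2^r$ extensions. The Borel subalgebra has $r$ clusters with one frame each, hence one extension. The answer to Cline's question is therefore negative for $r\ge2$.

**Cartan type A in every rank.** Let $Q$ have odd order $N>1$. Let $G\cong(\mathbb Z/N)^n$ be generated by $g_1,\dots,g_{n+1}$ with $g_b^N=g_1\cdots g_{n+1}=1$, and put $\chi_a(g_b)=Q^{\delta_{ab}-\delta_{a+1,b}}$. To the chain $1,\dots,n$ add the vertices $a'$ for $a$ in any subset $X\subseteq\{1,\dots,n\}$.

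Here $Z=1$. By Theorem C, these data define a Hopf algebra with a regular action. It has exactly one extension if $X$ is a proper subset, and exactly two otherwise. So the uniqueness found by Montgomery and Schneider occurs for connected diagrams of every rank.

**Super type A occurs.** Let $Q$ have even order $N\ge4$. Take $G=\langle g_1\rangle\times\langle g_2\rangle\cong\mathbb Z/N\times\mathbb Z/2$, with
$$q_{11}=q_{21}=q_{22}=-1,\qquad q_{12}=-Q.$$
This is a chain with $(Q_1,Q_2)=(-1,Q)$, and it is not of Cartan type.

Form $H'$ as in the proof of Theorem C. Since $\chi_1^2=1$ and $g_2^2=1$, we get $y_1^2=y_2^2=1$ and $x_2^2=0$. So $s=\frac12(y_1y_2+y_2y_1)$ commutes with $y_1$ and $y_2$, and
$$\Delta s=g_1g_2\otimes s+\tfrac12(1-Q)\,x_2g_1\otimes y_1+\tfrac12(x_1x_2+x_2x_1)\otimes1.$$
The three terms $Q$-commute in the order written, and the middle one has square zero. Hence $s^N-1$ is primitive, and so it is zero.

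Thus $H'$ is spanned by the finitely many elements $y_1^ay_2^bs^cg$. By Angiono's theorem its data are the given ones. The chain $(1,2)$ is the only polarization, and $\sigma_a\mapsto s_a$ is an isomorphism $\Lambda\to\Gamma_C$. By Theorem A there is exactly one extension.
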